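\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nt}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Car}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cb}[1]{\textcircled{\scriptsize #1}}
\newcommand{\step}[2]{\par\smallskip\noindent\cb{#1} \textbf{#2}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Willmore Graphs over Lipschitz Domains\\ with Boundary Slope of Small Mean Oscillation}
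\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the clamped boundary value problem for Willmore graphs over a bounded planar Lipschitz domain under scale-invariant hypotheses. If the boundary is connected, it suffices that the prescribed gradient be small in $L^\infty$, or, more generally, bounded and small in BMO. No continuity of this gradient is assumed. The solution is unique in a natural class and obeys an Agmon--Miranda estimate. It is of class $C^1$ or $C^{1+\alpha}$ up to the boundary whenever the domain and the data are. This answers a question of Gulyak. If the boundary is disconnected, the relative heights of its components must be controlled as well: on an annulus there are smooth data of arbitrarily small slope with no classical solution.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^3$ be a smooth surface with mean curvature $H=\kappa_1+\kappa_2$ and Gaussian curvature $\mathcal K$. Its Willmore energy $\frac14\int_\Sigma H^2$ is a basic quantity in conformal geometry and in models of plates and membranes. The critical points, called Willmore surfaces, satisfy
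\begin{equation}\label{eq:will}
\Delta_\Sigma H+2H\big(\tfrac14H^2-\mathcal K\big)=0 .
\end{equation}
In the clamped problem one prescribes the boundary curve and the tangent planes along it. Variational solutions were constructed by Sch\"atzle \cite{Sch} and, under an area constraint, by Da Lio, Palmurella and Rivi\`ere \cite{DPR}. Eichmann and Sch\"atzle \cite{ES} treated surfaces of revolution. Recently Blatt and Schlierf \cite{BS} used the Willmore flow to obtain solutions for smooth data under an energy condition. These methods produce surfaces of finite energy, which need not be graphs.

\subsection{Graphical setting}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with exterior normal $\nu$, and let $\Gamma(u)$ be the graph of $u\colon\Omega\to\R$. We study
\begin{equation}\tag{W}\label{W}
\Delta_{\Gamma(u)}H+2H\big(\tfrac14H^2-\mathcal K\big)=0\ \text{ in }\Omega,\qquad u=g_0,\quad \partial_\nu u=g_1\ \text{ on }\partial\Omega .
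\end{equation}
The data $g=(g_0,g_1)$ consist of a Lipschitz function $g_0$ and a bounded measurable function $g_1$. They determine the boundary gradient
\[
\g:=\nu g_1+\nabla_{\rm tan}g_0 .
\]
A function $u\in C(\overline\Omega)\cap C^1(\Omega)$ with bounded gradient \emph{attains the data} if $u=g_0$ on $\partial\Omega$ and $\nabla u\to\g$ nontangentially at almost every boundary point. A \emph{solution} of \eqref{W} is such a function which is smooth in $\Omega$ and satisfies the equation.

Nitsche \cite{Ni} solved \eqref{W} for data that are small in $C^{4+\alpha}$. The closest work to ours is that of Gulyak \cite{G}. His Theorem~1 assumes that $\partial\Omega\in C^{1+\alpha}$, that $\|g_0'\|_{C^\alpha}+\|g_1\|_{C^\alpha}<K$, and that the slope lies below a threshold depending on $K$. It gives a solution in $C^{1+\beta}(\overline\Omega)$ with $\beta<\alpha$. His Theorem~2 allows Lipschitz domains, with a Besov norm in place of the H\"older norm. In both theorems $\g$ is H\"older continuous.

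The goal formulated in \cite[Section 1.2]{G}, and left open there even for smooth domains, is existence under smallness of $\|\g\|_{L^\infty}$ alone. Two results suggest it. One is the maximum principle of Pipher and Verchota \cite{PV} for gradients of biharmonic functions. The other is the Willmore flow of entire graphs of small slope, due to Koch and Lamm \cite{KL}; see \cite{Gflow} for the flow with boundary data.

\subsection{Main Results and Ideas}

Our first theorem reaches this goal on Lipschitz domains.

\begin{thm}\label{thm:slope}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with connected boundary. There are $\delta_1,\varepsilon_1,C>0$, depending only on the Lipschitz character of $\Omega$, with the following property. If $\|\g\|_{L^\infty(\partial\Omega)}\le\delta_1$, then \eqref{W} has exactly one solution with $\|\nabla u\|_{L^\infty(\Omega)}\le\varepsilon_1$, and
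\[
\|\nabla u\|_{L^\infty(\Omega)}\le C\|\g\|_{L^\infty(\partial\Omega)} .
\]
If $\g$ is continuous, then $u\in C^1(\overline\Omega)$. If $\partial\Omega\in C^{1+\alpha}$, $g_0\in C^{1+\alpha}$ and $g_1\in C^\alpha$ for some $\alpha\in(0,1)$, then $u\in C^{1+\alpha}(\overline\Omega)$.

For disconnected $\partial\Omega$ the same holds with $\|\g\|_{L^\infty}+\osc g_0/\diam\Omega$ in place of $\|\g\|_{L^\infty}$.
\end{thm}

In fact the slope need not be small. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and let $\hat x$ be a boundary point nearest to $x$. A \emph{boundary ball} is an open disc centred on $\partial\Omega$. Write $\g_E$ for the mean of $\g$ over $E\cap\partial\Omega$, and $\mo(B)$ for the quadratic mean of $|\g-\g_B|$ over $B\cap\partial\Omega$. We set
\[
\bar\g(x):=\g_{B(x,2d(x))},\qquad
\|g\|_*:=\sup_{B}\mo(B)+\frac{\osc_{z\in\partial\Omega}\big(g_0(z)-\g_{\partial\Omega}\cdot z\big)}{\diam\Omega},
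\]
where $B$ runs through the boundary balls. The first term is the BMO seminorm of $\g$. If $\partial\Omega$ is connected, it controls the second term, by integration along $\partial\Omega$.

\begin{thm}\label{thm:bmo}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $L>0$. There are $\delta_0,\varepsilon_0,C>0$ with $C\delta_0\le\varepsilon_0$, depending only on $L$ and the Lipschitz character of $\Omega$, such that the following holds whenever $\|\g\|_{L^\infty}\le L$ and $\|g\|_*\le\delta_0$.
\begin{enumerate}
\item[(a)] Problem \eqref{W} has a solution $u$ such that, for all boundary balls $B$ of radius $r$,
\[
\sup_\Omega\big(|\nabla u-\bar\g|+d\,|D^2u|\big)\le C\|g\|_*,\qquad \int_{B\cap\Omega}d\,|D^2u|^2\le C\|g\|_*^2\,r .
\]
\item[(b)] It is the only solution with $\sup_\Omega|\nabla u-\bar\g|\le\varepsilon_0$.
\item[(c)] If $\g$ is continuous at $z\in\partial\Omega$, then $\nabla u(x)\to\g(z)$ as $x\to z$. If $\g$ is H\"older continuous near $z$, then $|\nabla u(x)-\g(\hat x)|=O(d(x)^{\alpha'})$ near $z$ for some $\alpha'>0$.
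\end{enumerate}
\end{thm}

Small jumps of $\g$ are allowed, so $D^2u$ need not be square integrable. The data may also be far from planar. For example, let $0\in\partial\Omega$ and take the data of $\ell\,x_1\sin(\kappa\log|x|)$. Then $\|g\|_*\le C\ell\kappa$, so the theorem applies for any $\ell>0$ once $\kappa$ is small, although the slope swings between about $-\ell$ and $\ell$ infinitely often.

The H\"older assertion of Theorem~\ref{thm:slope} comes from a regularity result that needs no smallness.

\begin{thm}\label{thm:reg}
Let $\partial\Omega\in C^1$ and $\g\in C^\alpha(\partial\Omega)$ with $\alpha\in(0,1)$. Then every solution $u\in C^1(\overline\Omega)$ of \eqref{W} lies in $C^{1+\alpha}(\overline\Omega)$. If $\partial\Omega$ and $g$ are smooth, then $u\in C^\infty(\overline\Omega)$.
\end{thm}

Finally, the condition on the heights cannot be omitted.

\begin{thm}\label{thm:ann}
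Let $\Omega=\{1<|x|<2\}$ and $R>2$. Prescribe the data of $\sqrt{R^2-|x|^2}$ on $|x|=2$ and those of $-\sqrt{R^2-|x|^2}$ on $|x|=1$. Then \eqref{W} has no solution in $C^1(\overline\Omega)$.
\end{thm}

Here $g_0'=0$, and $g_1$ is locally constant and tends to zero as $R\to\infty$. Hence both the goal of \cite{G} and \cite[Theorem 1]{G} have to be read with a connected boundary or with a bound on the heights. The configuration is the degenerate one singled out for surfaces of revolution in \cite{ES}. Our proof assumes neither symmetry nor minimality. It uses a Pohozaev argument of the kind found in Palmer \cite{Pa} and Dall'Acqua \cite{DA}.

The difficulty in Theorem~\ref{thm:bmo} is that $|D^2u|$ may be as large as $1/d$. The quasilinear term is then not absolutely integrable against the Green function. We use four tools to deal with this.
\begin{itemize}
\item[\cb1] \emph{A space of divergences.} We place $D^2u$ in a space of functions $\dv G+G_0$, where $|G|^2/d$ and $|G_0|$ are Carleson densities. This space is stable under multiplication by functions of $\nabla u$. The underlying integrations by parts are in the spirit of Dahlberg \cite{Da} and Kenig and Pipher \cite{KP}.
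\item[\cb2] \emph{The structure of the Hessian.} Tangential derivatives of $\nabla u$ are divergences of this type. The equation supplies the one remaining component of $D^2u$.
\item[\cb3] \emph{A Carleson estimate.} A weighted energy identity bounds $d\,|D^2u|^2$ in terms of the gradient.
\item[\cb4] \emph{A gradient estimate by duality.} We freeze the coefficients at a point and combine Verchota's $L^2$ estimate \cite{Ve} with dyadic decay. For constant coefficients this is the scheme of \cite{PV}; see also \cite{Zh}.
\end{itemize}

Our constants are not explicit, and we do not study the Besov scale of \cite[Theorem 2]{G}. We also do not decide whether existence can fail for large data when $\partial\Omega$ is connected.

Section~\ref{sec:eq} rewrites the equation. Section~\ref{sec:prel} introduces the spaces, extends the data and treats constant coefficients. Section~\ref{sec:main} contains the linear theory and the proofs of the theorems.

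\section{Rewriting the Willmore Equation}\label{sec:eq}

Divergence forms with principal part $\Delta^2$ appear in \cite{KL,G}. Since our slopes may be large, we keep the principal part quasilinear. For $p\in\R^2$ and symmetric matrices $S$ put
\[
a(p)=(1+|p|^2)^{-1/4}\Big(I-\frac{p\otimes p}{1+|p|^2}\Big),\qquad A(p)S=(a(p):S)\,a(p),
\]
and let $b(p,S)\in\R^2$ have the components $(a(p):S)(\partial_{p_k}a(p):S)$. The matrix $a(p)$ is positive definite, and $b$ is quadratic in $S$. We write $\dv^2F=\sum_{i,j}\partial_i\partial_jF^{ij}$.

The Willmore energy of a graph is $\frac14\int(a(\nabla u):D^2u)^2$. A compactly supported vertical variation $\varphi$ has normal speed $\varphi/\sqrt{1+|\nabla u|^2}$. Hence \eqref{eq:will} is equivalent to the Euler--Lagrange equation
\begin{equation}\label{eq:div}
\E(u):=\dv^2\big(A(\nabla u)D^2u\big)-\dv b(\nabla u,D^2u)=0 .
\end{equation}

\begin{lemma}\label{lem:int}
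Weak solutions $u\in W^{3,2}_{\rm loc}$ of \eqref{eq:div} are smooth. For every $\Lambda$ there is $\eta_0>0$ such that, if $|p|\le\Lambda$ and $|\nabla u-p|\le\eta\le\eta_0$ on $B(x,r)$, then
\[
r^{j-1}|D^ju|\le C(j,\Lambda)\,\eta\quad\text{on }B(x,r/2),\qquad j\ge2 .
\]
\end{lemma}

\begin{proof}
We use the standard $L^2$ and Schauder theory for equations in divergence form \cite{ADN,GGS}. Locally $u\in W^{2,q}$ for all $q<\infty$. So $A(\nabla u)$ is H\"older continuous, and $b\in L^q$ is the divergence of a H\"older continuous field. This gives $u\in C^{2+\alpha}$, and each repetition gains a derivative.

By scaling, and shrinking the disc slightly, assume that $u$ is smooth on the closed unit disc. Suppose first that $|D^2u|\le1$ there. Then $u(x)-u(0)-p\cdot x$ solves a linear equation $\dv^2(A D^2v)=\dv(\mathcal BD^2v)$ with controlled Lipschitz $A$ and bounded $\mathcal B$. Interior estimates and the same iteration give the claim.

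In general, let $(1-|x|)|D^2u(x)|$ attain its maximum $m$ at $x_*$. Rescale the graph over the disc of radius $(1-|x_*|)/(2\max\{1,m\})$ about $x_*$ to the unit disc. The new Hessian is bounded by $1$ and has norm $\frac12\min\{1,m\}$ at the centre. By the first case $\min\{1,m\}\le C\eta$, so $m\le C\eta$ if $\eta_0$ is small. Now the first case applies on smaller discs.
\end{proof}

\section{Preliminaries}\label{sec:prel}

We say that $\Omega$ has \emph{Lipschitz character} $(M,r_0)$, $r_0\le1$, if in each boundary ball of radius $r_0\diam\Omega$ it coincides, after a rigid motion, with $\{x_2>\psi(x_1)\}$ for an $M$-Lipschitz function $\psi\colon\R\to\R$. By scaling we assume $\diam\Omega=1$. Unless indicated otherwise, $C$ and $c$ are positive constants depending only on $L,M,r_0$. The letter $B$ denotes a boundary ball of radius $r$, and $\int_B$ is the area integral over $B\cap\Omega$. We write $\xi^\perp=(-\xi_2,\xi_1)$.

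The nontangential maximal function is
\[
\Nt h(z)=\sup\{|h(x)|:x\in\Omega,\ |x-z|<2d(x)\},\qquad z\in\partial\Omega .
\]
Wider apertures give equivalent $L^2(\partial\Omega)$ norms. If $\mu$ is a measure on $\Omega$ with $\mu(B)\le\Lambda r$ for all $B$, Carleson's inequality states that
\begin{equation}\label{eq:carl}
\|h\|_{L^q(\mu)}^q\le C\Lambda\|\Nt h\|^q_{L^q(\partial\Omega)},\qquad q=1,2 .
\end{equation}
See \cite[Chapter II]{St} for both facts.

\subsection{Spaces of Carleson Type}

To obtain existence and boundary continuity together, we use a weight. Fix $\beta\in(0,\frac14]$; its value is chosen after Lemma~\ref{lem:green}. A \emph{gauge} is a function $\omega$ from the open discs of $\R^2$ to $(0,1]$ which is monotone under inclusion, equals $1$ on discs of radius at least $1$, and satisfies
\[
\omega(\lambda B')\le\lambda^\beta\omega(B')\qquad\text{for all discs }B'\text{ and }\lambda\ge1 .
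\]
The largest gauge is $\omega\equiv1$, and the smallest is $\min\{1,\text{radius}^\beta\}$. We put $\omega(x)=\omega(B(x,2d(x)))$, so that $\omega(x)\le C\omega(B)$ for $x\in B$. No constant below depends on the gauge. Define
\begin{gather*}
\Car(F)=\sup_B\frac1{r\,\omega(B)}\int_B|F|,\qquad [F]^2=\sup_B\frac1{r\,\omega(B)^2}\int_Bd\,|F|^2,\qquad \langle F\rangle=[F]+[d\,|\nabla F|],\\
\|F\|_\D=\inf\big\{[G/d]+\Car(G_0):\ F=\dv G+G_0\text{ in }\Omega\big\}\qquad(F\in L^2_{\rm loc}).
\end{gather*}
A subscript $1$ indicates the gauge $\omega\equiv1$, which gives the smallest norms. The spaces $Y$, $V$ and $\A$ are defined by
\[
\|F\|_Y=\langle F\rangle+\|F\|_\D,\qquad \|f\|_V=\Car(d\,|f|)+[d\,|f|],\qquad \|h\|_\A=\|h\|_{L^\infty}+\langle\nabla h\rangle_1 .
\]
They are complete, since absolutely convergent series can be summed term by term. Vectors and matrices are treated componentwise. For continuous $h\in W^{1,2}_{\rm loc}(\Omega)$ we also set
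\[
\tn h_B^2=\|\Nt(1_Bh)\|_{L^2(\partial\Omega)}^2+\int_Bd\,|\nabla h|^2 .
\]
Since $\Nt(1_Bh)$ vanishes outside $3B$, and by \eqref{eq:carl},
\begin{equation}\label{eq:triple}
\tn1_B\le Cr^{1/2},\qquad \tn{h\Psi}_B\le C\|h\|_\A\tn\Psi_B .
\end{equation}

\begin{lemma}\label{lem:prod}
\begin{enumerate}
\item[(a)] $\|FF'\|_V\le C\langle F\rangle_1\langle F'\rangle$.
\item[(b)] Multiplication by $h\in\A$ has norm at most $C\|h\|_\A$ with respect to $\langle\cdot\rangle$ and on $\D$, $Y$, $V$ and $\A$. Composition with a smooth function is a Lipschitz map on bounded subsets of $\A$.
\item[(c)] If $h,\Psi\in W^{1,2}_{\rm loc}(\Omega)$ are continuous and $\Psi$ has compact support in $B\cap\Omega$, then
\[
\Big|\int Fh\Psi\Big|\le C\omega(B)\|F\|_\D\tn h_B\tn\Psi_B .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cauchy--Schwarz gives $\Car(d\,|FF'|)\le[F]_1[F']$. Let $\mu_F$ be the measure with density $d\,|F|^2+d^3|\nabla F|^2$. On a Whitney square $W$ of side $\ell$, Sobolev's inequality gives $\|F\|_{L^4(W)}^2\le C\ell^{-2}\mu_F(W)$. Therefore
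\[
\int_Wd^3|FF'|^2\le C\ell^{-1}\mu_F(W)\mu_{F'}(W)\le C\langle F\rangle_1^2\,\mu_{F'}(W).
\]
Sum over the squares that meet $B$.

(b) For $\D$ use $h(\dv G+G_0)=\dv(hG)-\nabla h\cdot G+hG_0$ and $\Car(\nabla h\cdot G)\le[\nabla h]_1[G/d]$. The other products follow from (a) and the product rule. By (a) and the chain rule, a smooth $\Phi$ maps bounded subsets of $\A$ to bounded subsets. Finally, $\Phi(h)-\Phi(h')=\int_0^1D\Phi(h'+\tau(h-h'))\,{\rm d}\tau\,(h-h')$.

(c) The integral equals $\int(-hG\cdot\nabla\Psi-\Psi G\cdot\nabla h+G_0h\Psi)$. The densities $1_B|G|^2/d$ and $1_B|G_0|$ satisfy the hypothesis of \eqref{eq:carl} with $\Lambda=C\omega(B)^2[G/d]^2$ and $\Lambda=C\omega(B)\Car(G_0)$, respectively. Apply Cauchy--Schwarz and \eqref{eq:carl} to each term.
\end{proof}

\subsection{Extension of the Dirichlet Data}

The next construction uses the adapted coordinates of Dahlberg, Kenig, Ne\v cas and Stein; see \cite{Da,DKPV}.

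\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[(a)] Let $\delta=\|g\|_*$. There is $U\in C^\infty(\Omega)$ attaining the data such that, for every gauge with $\mo(B)\le\delta\,\omega(B)$ for all $B$,
\begin{equation}\label{eq:U}
|\nabla U-\bar\g|+\sum_{j=2}^4d^{j-1}|D^jU|\le C\delta\,\omega(x),\qquad \|D^2U\|_Y\le C\delta .
\end{equation}
\item[(b)] There is $\rho\in C^\infty(\Omega)$ with $cd\le\rho\le Cd$, with $d^{j-1}|D^j\rho|\le C$ for $j\le4$, with $\|D^2\rho\|_{Y_1}\le C$, and with $|\nabla\rho|\ge c$ on $\{d<c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth nonnegative partition of unity $\theta_0,\dots,\theta_n$ on $\overline\Omega$. Here $\theta_0$ vanishes on $\{d<c\}$, and the other $\theta_i$ are supported in boundary balls whose radius is a small multiple of $r_0$.

\step1{Local extension.}
Fix $i\ge1$ and work near $\operatorname{supp}\theta_i$ in the corresponding chart. Regard $g_0$ and $\g=(\g^1,\g^2)$ as functions of $y=x_1$, so that $g_0'=\g^1+\psi'\g^2$. For $K=K(s)\in C_c^\infty(-1,1)$ put $K_t(y)=t^{-1}K(y/t)$, and note that $\partial_tK_t=-\partial_y(sK)_t$. Fix an even kernel $k\ge0$ of integral one, put $M'=M+1$, and define
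\[
\Theta(y,t)=k_t*\psi+M't,\qquad U_i=k_t*g_0+M't\,k_t*\g^2 .
\]
Since $1\le\partial_t\Theta\le2M+1$, the relation $x=(y,\Theta(y,t))$ defines bi-Lipschitz coordinates, smooth for $t>0$, with $t$ comparable to $d$. Thus $U_i$ is a function of $x$. The map $g\mapsto U_i$ is linear and reproduces affine functions of $x$. Moreover $\partial_t^2\Theta=\partial_y\Theta^*$ and $\partial_t^2U_i=\partial_yU^*$, where
\[
\Theta^*=(s^2k)_t*\psi',\qquad U^*=(s^2k)_t*g_0'+M'(s^2k')_t*\g^2 .
\]
The symbols $\nabla,\partial_1,\partial_2$ continue to refer to $x$. Put
\[
q=\partial_2U_i=\partial_tU_i/\partial_t\Theta,\qquad q^*=U^*-q\,\Theta^*,\qquad \Xi=(\nabla U_i,q^*).
\]
For affine data $\Xi$ is constant. In general, each component of $\Xi$ is a finite sum of terms $\mathsf b\,(K_t*h)$, where $h\in\{g_0',\g^2\}$. The \emph{coefficient} $\mathsf b$ is a smooth function of finitely many convolutions $\tilde K_t*\psi'$.

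Subtracting affine data with gradient $p$, we obtain for every $p\in\R^2$
\begin{equation}\label{eq:Ui}
|\nabla U_i(x)-p|+\sum_{j=2}^4d^{j-1}|D^jU_i(x)|\le\frac C{d(x)}\int_{\partial\Omega\cap B(x,Cd(x))}|\g-p| .
\end{equation}
Hence $\nabla U_i\to\g$ nontangentially at the Lebesgue points of $\g$. Clearly $U_i=g_0$ on the boundary. For $p=\bar\g(x)$ the right-hand side of \eqref{eq:Ui} is at most $C\delta\omega(x)$.

\step2{Carleson and divergence bounds.}
By Plancherel's theorem,
\[
\iint t^{2j-1}|D^j_{y,t}(K_t*h)|^2\,{\rm d}y\,{\rm d}t\le C\|h\|^2_{L^2(\R)},\qquad j=1,2 .
\]
The kernels have compact support and $\psi'$ is bounded. Hence $t^{2j-1}|D^j\mathsf b|^2$ are Carleson densities, and $\|\theta_i\mathsf b\|_\A\le C$. For a small ball $B$, subtract affine data with gradient $\g_{CB}$. The last display, \eqref{eq:carl} and the maximal theorem give
\[
\int_B\big(d\,|\nabla\Xi|^2+d^3|D^2\Xi|^2\big)\le C\int_{\partial\Omega\cap CB}|\g-\g_{CB}|^2\le C\delta^2\omega(B)^2r .
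\]
Larger balls are handled by covering. Next, $\partial_y\Xi=\partial_t\Theta\,\dv(t\nabla^\perp\Xi)$. As in Lemma~\ref{lem:prod}(b), this gives $\|\theta_i\mathsf b\,\partial_y\Xi\|_\D\le C\delta$ for every coefficient $\mathsf b$. Differentiating $q\,\partial_t\Theta=\partial_tU_i$ in $t$, we find
\[
(\partial_t\Theta)^2\,\partial_2^2U_i=\partial_yq^*+\Theta^*\partial_yq .
\]
Since $\partial_1=\partial_y-(\partial_y\Theta)\partial_2$, every entry of $D^2U_i$ is thus a sum of terms $\mathsf b\,\partial_y\Xi$. Hence $\|\theta_iD^2U_i\|_Y\le C\delta$.

\step3{Patching.}
After subtracting an affine function we have $\g_{\partial\Omega}=0$ and $|g_0|\le\delta$. Comparing means on dyadic scales and using \eqref{eq:Ui}, we get
\[
|\bar\g|+|\nabla U_i|\le C\delta\log(2/d),\qquad |U_i(x)-g_0(\hat x)|\le C\delta\,d\log(2/d).
\]
Put $U=\sum_{i\ge1}\theta_iU_i$. Near the boundary $\sum_{i\ge1}\nabla\theta_i=0$, so $|\sum_{i\ge1} U_i\nabla\theta_i|\le C\delta\,d\log(2/d)$. In particular $U$ attains the data. The error $E=D^2U-\sum_{i\ge1}\theta_iD^2U_i$ satisfies $d^j|D^jE|\le C\delta\log(2/d)$ for $j\le2$. Since $\omega(B)\ge\min\{1,r^{1/4}\}$, it follows that $\Car(E)+\langle E\rangle\le C\delta$. This proves \eqref{eq:U}.

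\step4{The function $\rho$.}
The coordinate $t=t_i$ is the local extension of the bounded data $g_0=0$, $\g=(-\psi',1)/M'$. Steps 1 and 2 apply to it with $\omega\equiv1$ and with $C$ in place of $\delta$. So $\rho=\theta_0+\sum_{i\ge1}\theta_it_i$ has the first three properties.

For the last one, let $d(x)$ be small and let $e$ be the vertical direction of the chart at $\hat x$. The vector $\nabla t_i=k_t*(-\psi',1)/\partial_t\Theta$ is an average of interior normals near $\hat x$, with positive factors bounded below. Hence $e\cdot\nabla t_i\ge c$ and $e\cdot\nabla\rho\ge c-Cd$.
\end{proof}

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
\chi_s=\chi(\rho/s),\qquad \Omega_s=\{s\le\rho\le2s\}.
\]
Since $|B\cap\{d\le Cs\}|\le Crs$, we have $\|\chi_s\|_\A\le C$ for all $s>0$.

\subsection{Estimates for Constant Coefficients}\label{sec:const}

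We need one result from the theory of biharmonic functions on Lipschitz domains.

\begin{prop}[\cite{Ve,DKPV}]\label{prop:known}
Let $D\subset\R^2$ be a bounded Lipschitz domain with connected boundary. Let $\phi\in W^{2,2}(D)$ be biharmonic, and assume that the trace of $\nabla\phi$ lies in $W^{1,2}(\partial D)$. Then
\[
\|\Nt_D(D^2\phi)\|^2_{L^2(\partial D)}+\int_D\operatorname{dist}(\cdot,\partial D)\,|D^3\phi|^2\le C\|\nabla_{\rm tan}\nabla\phi\|^2_{L^2(\partial D)},
\]
where $\Nt_D$ is the nontangential maximal function of $D$, and $C$ depends only on the Lipschitz character of $D$.
\end{prop}

The first term is bounded by Verchota's solution of the $L^2$ regularity problem \cite{Ve}; see also \cite[Section 1]{Zh}. That solution lies in $W^{2,2}(D)$ and therefore equals $\phi$. The second term is bounded by the area integral estimate \cite[Theorem 2]{DKPV}, applied to $\partial_j\phi$. By a linear change of variables, the proposition also holds for the operators $(a(p):D^2)^2$ with $|p|\le L+1$.

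For $x_0\in\Omega$ and $k\ge0$ put
\[
d_0=d(x_0),\qquad W_0=B(x_0,d_0/2),\qquad r_k=2^{k+2}d_0,\qquad B_k=B(\hat x_0,r_k).
\]
Choose a partition of unity $0\le\zeta_k\in C_c^\infty(B_k)$ with $|\nabla\zeta_k|\le C/r_k$, and with $\zeta_k=0$ on $\frac14B_k$ for $k\ge1$. Only the finitely many $k$ with $r_k\le4$ contribute on $\Omega$.

\begin{lemma}\label{lem:green}
There is $\sigma=\sigma(L,M)>0$ with the following property. Let $|p|\le L+1$ and $|\gamma|\le d_0^{-3}1_{W_0}$. Let $\phi\in W^{2,2}_0(\Omega)$ solve $(a(p):D^2)^2\phi=\gamma$, and put $\phi^*=|\phi|/d^2+|\nabla\phi|/d+|D^2\phi|$. Then
\[
\tn{\zeta_kD^2\phi}_{B_k}+\|\Nt(\zeta_k\phi^*)\|_{L^2(\partial\Omega)}\le C2^{-k\sigma}r_k^{-1/2}.
\]
\end{lemma}

\begin{proof}
\step1{Energy decay.}
Extend $\phi$ by zero. It vanishes on an exterior cone at $\hat x_0$, so Poincar\'e's inequality applies to $\phi$ and $\nabla\phi$ on discs and annuli about $\hat x_0$ of which this cone occupies a fixed fraction. The equation can be written with the pointwise coercive form $\int\operatorname{tr}(aD^2\phi\,aD^2\varphi)$, where $a=a(p)$. Testing with $\phi$ gives $\|D^2\phi\|_{L^2}\le C$.

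Let $J(R)=\int_{|x-\hat x_0|>R}|D^2\phi|^2$. For $2d_0\le R\le r_0/2$, test with $\phi$ times a cutoff which vanishes on $B(\hat x_0,R)$ and equals $1$ outside $B(\hat x_0,2R)$. This gives $J(2R)\le C(J(R)-J(2R))$. Iterating this hole-filling inequality, and adjusting the constant for the remaining $R$, we get
\begin{equation}\label{eq:decay}
J(R)\le C(d_0/R)^{2\sigma}\qquad\text{for all }R>0.
\end{equation}

\step2{A local boundary estimate.}
Let $B$ be centred at the origin of a chart, and let $C_1=20(M+1)$. Assume that $C_1r\le r_0$ and that $C_1B$ misses $W_0$. Consider the boxes
\begin{equation}\label{eq:box}
D_\tau=\{|x_1|<\tau,\ \psi(x_1)<x_2<(M+1)\tau\},
\end{equation}
whose Lipschitz character depends only on $M$. By Fubini's theorem there is $\tau\in(4r,8r)$ such that $\nabla\phi\in W^{1,2}(\partial D_\tau)$ and $\|\nabla_{\rm tan}\nabla\phi\|_{L^2(\partial D_\tau)}^2\le Cr^{-1}\int_{C_1B}|D^2\phi|^2$. Proposition~\ref{prop:known} now yields
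\begin{equation}\label{eq:loc}
\tn{D^2\phi}_B^2+\|\Nt(1_B\phi^*)\|_{L^2}^2\le Cr^{-1}\int_{C_1B}|D^2\phi|^2 .
\end{equation}
For the lower-order terms of $\phi^*$, integrate from the boundary, where $\phi$ and $\nabla\phi$ vanish, along paths in a wider cone.

\step3{Covering.}
Cover $\Omega\cap\operatorname{supp}\zeta_k$ by boundedly many discs of radius comparable to $r_k$. Each is either a ball as in Step 2 or a disc whose double lies in $\Omega$. For $k\ge2$ choose them so that the enlarged discs miss $\frac18B_k\supset W_0$. By Step 1 and Poincar\'e's inequality, $\sum_{j\le2}r_k^{j-2}\|D^j\phi\|_{L^2}\le C2^{-k\sigma}$ on each enlarged disc. Apply \eqref{eq:loc} to the boundary balls and interior $C^3$ estimates to the other discs.
\end{proof}

From now on $\beta=\min\{\sigma/2,1/4\}$. Then every gauge satisfies
\begin{equation}\label{eq:sum}
\sum_k(k+1)2^{-k\sigma}\omega(B_k)\le C\omega(x_0).
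\end{equation}

\section{Existence and Regularity Results for the Willmore Equation}\label{sec:main}

\subsection{Preliminary Results}

In this section $F$ is a symmetric matrix field and $f$ is a vector field. We first show that the equation places the Hessian in $\D$.

\begin{lemma}\label{lem:struct}
Let $P\colon\Omega\to\R^2$ satisfy $\|P\|_\A\le\Lambda$. If $v\in W^{3,2}_{\rm loc}(\Omega)$ solves $\dv^2(A(P)D^2v)=\dv^2F+\dv f$, then
\[
\|D^2v\|_\D\le C_\Lambda\big(\langle D^2v\rangle+\|F\|_Y+\|f\|_V\big).
\]
\end{lemma}

\begin{proof}
Put $T=A(P)D^2v-F$ and $J=\dv T-f$, so that $\dv J=0$. The product rule gives
\begin{align*}
\nabla^\perp\rho\cdot\nabla\partial_jv&=-\dv(\rho\nabla^\perp\partial_jv),\\
\nabla\rho\cdot T\nabla\rho&=\dv\big(\rho\,T\nabla\rho-\tfrac12\rho^2J\big)-\rho f\cdot\nabla\rho-\rho\,T:D^2\rho .
\end{align*}
By Lemmas~\ref{lem:prod} and \ref{lem:ext}(b), both $D^2v\,\nabla^\perp\rho$ and $\nabla\rho\cdot(A(P)D^2v)\nabla\rho$ therefore obey the asserted bound in $\D$.

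For $\xi\ne0$ consider the linear map $S\mapsto(S\xi^\perp,\ \xi\cdot(A(p)S)\xi)$ from symmetric matrices to $\R^3$. If $S\xi^\perp=0$, then $S=\tau\,\xi\otimes\xi$, and the last component is $\tau(\xi\cdot a(p)\xi)^2$. So the map is invertible, and its inverse is smooth in $(p,\xi)$.

Let $\theta(\xi)$ be smooth, zero near the origin and equal to $1$ for $|\xi|\ge c$. Lemma~\ref{lem:prod}(b) gives the bound for $\theta(\nabla\rho)D^2v$. The remainder is supported in $\{d\ge c\}$, so its $\Car$-norm is at most $C[D^2v]$.
\end{proof}

Let $X$ be the Banach space of all $w\in W^{3,2}_{\rm loc}(\Omega)$ which attain zero data and satisfy
\[
\|w\|_X:=\sup_{x\in\Omega}\frac{|\nabla w(x)|}{\omega(x)}+\|D^2w\|_Y<\infty .
\]
Note that $\|\nabla w\|_\A\le\|w\|_X$. Let $Z$ be the space of distributions $\dv^2F+\dv f$, normed by the infimum of $\|F\|_Y+\|f\|_V$ over all representations.

\begin{prop}\label{prop:lin}
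Let $\|\g\|_{L^\infty}\le L$, and let $\delta$, $U$ and $\omega$ be as in Lemma~\ref{lem:ext}(a). If $\delta\le c$, then $\Lc w=\dv^2(A(\nabla U)D^2w)$ defines an isomorphism $X\to Z$ with $\|\Lc^{-1}\|\le C$.
\end{prop}

\begin{proof}
We may assume $\|\nabla U\|_\A\le L+1$. For $\lambda\in[0,1]$ put $P=\lambda\nabla U$ and $\Lc_\lambda w=\dv^2(A(P)D^2w)$. By Lemma~\ref{lem:prod}, this is a norm-continuous path of bounded operators $X\to Z$ from $\Delta^2$ to $\Lc$. By the method of continuity, it suffices to show that $\Delta^2$ is onto and that
\begin{equation}\label{eq:apriori}
\|w\|_X\le C\mathsf F,\qquad \mathsf F:=\|F\|_Y+\|f\|_V,
\end{equation}
whenever $w\in X$ and $\Lc_\lambda w=\dv^2F+\dv f$. Put $m=\sup_x|\nabla w(x)|/\omega(x)$.

\step1{Third derivatives.}
We have $|\nabla A(P)|\le C/d$. On a Whitney square $W$ of side $\ell$, the interior $L^2$ estimate therefore reads
\[
\ell\|D^3w\|_{L^2(W)}\le C\big\||D^2w|+|F|+\ell|\nabla F|+\ell|f|\big\|_{L^2(2W)} .
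\]
Summation gives $\langle D^2w\rangle\le C([D^2w]+\mathsf F)$. By Lemma~\ref{lem:struct},
\begin{equation}\label{eq:s1}
\|w\|_X\le C(m+[D^2w]+\mathsf F).
\end{equation}

\step2{The Carleson estimate.}
Fix $B$ and write $\omega_B=\omega(B)$. Let $\zeta$ be the product of $\chi_s$ and a standard cutoff which equals $1$ on $B$ and is supported in $2B$. Put
\[
h=1_{2B}\big(|\nabla\zeta|+d\,|D^2\zeta|+|D^2\rho|+|D^2U|\big).
\]
Uniformly in $s$ we have
\begin{gather*}
\int\big(d\,h^2+|\nabla\zeta|\big)+\tn\zeta_{2B}^2\le Cr,\qquad \tn{\nabla w}_{2B}\le Cr^{1/2}\omega_B\|w\|_X,\\
|\nabla w|+|w|/d\le Cm\,\omega_B\quad\text{on }2B\cap\Omega .
\end{gather*}
Call a quantity \emph{admissible} if its modulus is at most $Cr\omega_B^2(m+\mathsf F)\|w\|_X$. In this step, lower indices on $w$ denote derivatives.

We claim that $\int\zeta\,\Phi\,w_{ij}w_k$ is admissible for each fixed smooth function $\Phi$ of $(P,\nabla\rho)$. Indeed,
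\[
2w_{ij}w_k=\partial_i(w_jw_k)+\partial_j(w_iw_k)-\partial_k(w_iw_j),
\]
so we may integrate by parts. The terms containing $\nabla\zeta$ are bounded by $Crm^2\omega_B^2$. For the others, note that $\|\nabla\Phi\|_{\D_1}\le C$, because $D^2U$ and $D^2\rho$ are bounded in $\D_1$. Lemma~\ref{lem:prod}(c), with the gauge $1$, bounds these terms by
\[
C\tn{\nabla w\otimes\nabla w}_{2B}\tn\zeta_{2B}\le Cr\omega_B^2m\|w\|_X .
\]
This proves the claim.

Now test the equation with $\varphi=\zeta\rho w$. We have $|\nabla\varphi|\le Cm\omega_Bd$ and
\[
D^2\varphi=\zeta\rho D^2w+\zeta(\nabla\rho\otimes\nabla w+\nabla w\otimes\nabla\rho)+E,\qquad |E|\le Cm\omega_B\,d\,h .
\]
The integral $\int f\cdot\nabla\varphi$ is admissible by the definition of $V$. So is $\int F:D^2\varphi$: use Lemma~\ref{lem:prod}(c) for the middle term of $D^2\varphi$ and Cauchy--Schwarz for the other two. In $\int A(P)D^2w:D^2\varphi$, the middle term is admissible by the claim, and the last by Cauchy--Schwarz. Hence $\int\zeta\rho\,(a:D^2w)^2$ is admissible, where $a=a(P)$.

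In two dimensions,
\[
(a:S)^2=|a^{1/2}Sa^{1/2}|^2+2\det a\,\det S,\qquad 2\det D^2w=\dv\big(\operatorname{cof}(D^2w)\nabla w\big).
\]
The determinant thus contributes $-\int\nabla(\zeta\rho\det a)\cdot\operatorname{cof}(D^2w)\nabla w$. When the derivative falls on $\rho$, the claim applies. The rest is bounded by $Cm\omega_B\int d\,h\,|D^2w|$. So $\int\zeta\rho|D^2w|^2$ is admissible. Letting $s\to0$, we obtain $[D^2w]^2\le C(m+\mathsf F)\|w\|_X$. Together with \eqref{eq:s1}, this gives
\begin{equation}\label{eq:s2}
\|w\|_X\le C(m+\mathsf F).
\end{equation}

\step3{The gradient estimate.}
Fix $x_0$, put $p=P(x_0)$, and take $\gamma,\phi$ as in Lemma~\ref{lem:green}. Test the equation for $\phi$ with $\chi_sw$, and the equation for $w$ with $\chi_s\phi$. The terms in which $\chi_s$ is differentiated are bounded by
\[
C\Big(\frac1s\int_{\Omega_s}|\phi^*|^2\Big)^{1/2}\Big(\frac1s\int_{\Omega_s}\Big(|\nabla w|^2+\frac{w^2}{d^2}\Big)+\int_{\Omega_s}\big(d\,|D^2w|^2+d\,|F|^2+d^3|f|^2\big)\Big)^{1/2}.
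\]
The first factor stays bounded as $s\to0$, by \eqref{eq:carl} and $\Nt\phi^*\in L^2$. The second tends to zero by dominated convergence. Here we use that $\nabla w$ and $w/d$ are bounded and tend to zero along almost every vertical line in each chart. Consequently
\[
\int\gamma w=\lim_{s\to0}(I_s+I_s'),
\]
where
\[
I_s=\int\chi_s(F:D^2\phi-f\cdot\nabla\phi),\qquad I_s'=\int\chi_s\big(A(p)-A(P)\big)D^2w:D^2\phi .
\]
Insert $1=\sum\zeta_k$. By \eqref{eq:triple} and Lemma~\ref{lem:green}, $\Psi_k=\chi_s\zeta_kD^2\phi$ satisfies $\tn{\Psi_k}_{B_k}\le C2^{-k\sigma}r_k^{-1/2}$. Apply Lemma~\ref{lem:prod}(c) to $\int F:\Psi_k$, and \eqref{eq:carl} with $q=1$ to $\int_{B_k} d\,|f|\,\zeta_k\phi^*$. With \eqref{eq:sum} we get
\begin{equation}\label{eq:Is}
|I_s|\le C\mathsf F\sum_k2^{-k\sigma}\omega(B_k)\le C\mathsf F\,\omega(x_0).
\end{equation}

For $I_s'$ we use the small mean oscillation. The function $\Nt(1_{B_k}(\bar\g-\g_{3B_k}))$ is dominated by a multiple of the Hardy--Littlewood maximal function of $1_{3B_k}(\g-\g_{3B_k})$. Also $|\g_{3B_k}-\bar\g(x_0)|\le C(k+1)\delta$. Hence \eqref{eq:U} gives
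\[
\tn{A(p)-A(P)}_{B_k}\le C\tn{\nabla U-\nabla U(x_0)}_{B_k}\le C(k+1)\delta\,r_k^{1/2}.
\]
Lemma~\ref{lem:prod}(c), applied to $D^2w\in\D$, and \eqref{eq:sum} yield $|I_s'|\le C\delta\|w\|_X\omega(x_0)$. Taking the supremum over $\gamma$, we obtain
\[
d_0^{-3}\|w\|_{L^1(W_0)}\le C\omega(x_0)\big(\mathsf F+\delta\|w\|_X\big).
\]
On a disc, $W^{3,2}$ embeds compactly into $C^1$. Moreover $d_0\|D^3w\|_{L^2(W_0)}\le C\omega(x_0)\langle D^2w\rangle$. So Ehrling's lemma and scaling give, for every $\tau>0$,
\begin{equation}\label{eq:ehr}
|\nabla w(x_0)|\le\tau\,\omega(x_0)\langle D^2w\rangle+C_\tau d_0^{-3}\|w\|_{L^1(W_0)} .
\end{equation}
Thus $m\le\tau\|w\|_X+C_\tau(\mathsf F+\delta\|w\|_X)$. Insert this into \eqref{eq:s2}, and choose first $\tau$ and then $\delta$ small. This proves \eqref{eq:apriori}.

\step4{Surjectivity of $\Delta^2$.}
Given $F\in Y$ and $f\in V$, let $w_s\in W^{2,2}_0(\Omega)$ solve
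\[
\Delta^2w_s=\dv^2(\chi_sF)+\dv(\chi_sf).
\]
Then $w_s\in W^{3,2}_{\rm loc}$, and $\int\gamma w_s=I_s$ with $p=0$. The truncated data have compact support, so their norms are finite for the smallest gauge. The proof of \eqref{eq:Is} for that gauge gives $\|w_s\|_{L^1(W_0)}\le C_sd_0^{3+\beta}$. Near the boundary $w_s$ is biharmonic, so $|D^jw_s|\le C_sd^{1+\beta-j}$ there for $j\le3$. Hence $w_s\in X$, and \eqref{eq:apriori} gives $\|w_s\|_X\le C\mathsf F$.

As $s\to0$, a subsequence converges uniformly on $\overline\Omega$ and weakly in $W^{3,2}_{\rm loc}$. The limit $w$ solves $\Delta^2w=\dv^2F+\dv f$ and vanishes on $\partial\Omega$. It satisfies $|\nabla w(x)|\le C\mathsf F\omega(x)$ and $\langle D^2w\rangle\le C\mathsf F$. By Lemma~\ref{lem:struct}, $D^2w\in Y$.

It remains to find the boundary values of $\nabla w$. Write $F=\dv G+G_0$ as in the definition of $\D$. Let $\mu$ be the Carleson measure with density $|G|^2/d+|G_0|+d\,|f|$. Estimating $I_s$ by Cauchy--Schwarz and \eqref{eq:carl}, and letting $s\to0$, we get
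\[
d_0^{-3}\|w\|_{L^1(W_0)}\le C_\mu\sum_k2^{-k\sigma}\big(\mu(B_k)/r_k\big)^{1/2}.
\]
The finite measure $\mu$ is singular with respect to arc length on $\partial\Omega$. Hence $\mu(B(z,r))/r\to0$ as $r\to0$, for almost every $z\in\partial\Omega$. If $x_0$ tends nontangentially to such a point, the sum tends to zero by dominated convergence. By \eqref{eq:ehr}, $\nabla w(x_0)\to0$. Thus $w\in X$.
\end{proof}

\subsection{Main Existence and Uniqueness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bmo}]
Let $\delta=\|g\|_*$ and let $U$ be given by Lemma~\ref{lem:ext}.

\step1{The fixed point.}
Let $\omega$ be any gauge with $\mo(B)\le\delta\omega(B)$ for all $B$. For $u=U+w$ write $\E(u)=\Lc w+\Rc(w)$, where
\[
\Rc(w)=\dv^2\Big(A(\nabla U)D^2U+\big(A(\nabla u)-A(\nabla U)\big)D^2u\Big)-\dv b(\nabla u,D^2u).
\]
By Lemma~\ref{lem:prod} and \eqref{eq:U}, for $w,w'$ in the unit ball of $X$,
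\begin{equation}\label{eq:R}
\|\Rc(0)\|_Z\le C\delta,\qquad \|\Rc(w)-\Rc(w')\|_Z\le C\big(\delta+\|w\|_X+\|w'\|_X\big)\|w-w'\|_X .
\end{equation}
By Proposition~\ref{prop:lin}, if $\delta_0$ is small, $-\Lc^{-1}\Rc$ is a contraction of a closed ball of radius $C\delta$ in $X$. Let $w$ be its fixed point. Then $u=U+w$ attains the data, solves \eqref{eq:div}, and satisfies
\begin{equation}\label{eq:est}
|\nabla u(x)-\bar\g(x)|\le C\delta\,\omega(x),\qquad [D^2u]\le C\delta .
\end{equation}
On $B(x,d(x)/2)$ the oscillation of $\nabla u$ is at most $C\delta$. By Lemma~\ref{lem:int}, $u$ is smooth and $d\,|D^2u|\le C\delta$. This proves (a).

\step2{Uniqueness.}
In this step $\omega\equiv1$. Let $u$ be any solution with $|\nabla u-\bar\g|\le\varepsilon$, where $\delta\le\varepsilon$ and $\varepsilon$ is small. Put $w=u-U$. By \eqref{eq:U} and Lemma~\ref{lem:int},
\[
d^{j-1}|D^jw|\le C\varepsilon,\qquad 0\le j\le4 .
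\]
The functions $w_s=\chi_sw\in C_c^\infty(\Omega)$ satisfy the same bounds. We must show that $w\in X$.

We first claim that $\|\E(U+w_s)\|_Z\le C\varepsilon$. Subtract from $\E(U+w_s)$ the distribution
\[
\dv^2\big((1-\chi_s)A(\nabla U)D^2U\big)-\dv\big((1-\chi_s)\,b(\nabla U,D^2U)\big),
\]
whose norm in $Z$ is at most $C\delta$. The difference $e_s$ is smooth, is supported in $\Omega_s$, and satisfies $|e_s|\le C\varepsilon s^{-3}$. For small $s$, integrate each $\theta_ie_s$ vertically in its chart, from above towards the boundary. This gives $e_s=\dv f_s$, where $|f_s|\le C\varepsilon s^{-2}$ and $f_s$ is supported in $\{d\le Cs\}$. Hence $\|f_s\|_V\le C\varepsilon$. For $s\ge c$, a primitive of $e_s$ in a fixed direction has the same bound in $V$. The claim follows.

By Proposition~\ref{prop:lin} and \eqref{eq:R}, whenever $\|w_s\|_X\le1$ we have
\[
\|w_s\|_X\le C\varepsilon+C\|w_s\|_X^2 .
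\]
The map $s\mapsto w_s\in X$ is continuous on $(0,\infty)$ and vanishes for large $s$. For small $\varepsilon$ it follows that $\|w_s\|_X\le 2C\varepsilon$ for all $s$. Letting $s\to0$ gives $\langle D^2w\rangle\le C\varepsilon$. Now apply Lemma~\ref{lem:struct} with $v=u$, $P=\nabla u$, $F=0$ and $f=b(\nabla u,D^2u)$. It shows that $\|D^2u\|_\D\le C\varepsilon$. Therefore $w\in X$ and $\|w\|_X\le C\varepsilon$.

If $U+w'$ is a second such solution, Proposition~\ref{prop:lin} and \eqref{eq:R} give $\|w-w'\|_X\le C\varepsilon\|w-w'\|_X$. Fix $\varepsilon=\varepsilon_0$ so small that this forces $w=w'$, and then decrease $\delta_0$. This proves (b). In particular, the solution of Step 1 does not depend on the gauge.

\step3{Boundary continuity.}
If $\delta=0$, then $u$ is affine. Otherwise, for a disc $B'$ of radius less than $1$, let $\vartheta(B')$ be the supremum of $\mo(B)/\delta$ over the boundary balls $B\subset B'$, or zero if there are none. For larger discs put $\vartheta(B')=1$. Then
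\[
\omega(B')=\sup_{\lambda\ge1}\lambda^{-\beta}\vartheta(\lambda B')
\]
is a gauge with $\mo(B)\le\delta\omega(B)$. If $\g$ is continuous at $z$, then $\omega(x)\to0$ and $\bar\g(x)\to\g(z)$ as $x\to z$. If $\g\in C^\alpha$ near $z$, then $\omega(x)+|\bar\g(x)-\g(\hat x)|=O(d(x)^{\min\{\alpha,\beta\}})$ near $z$. So (c) follows from \eqref{eq:est}.
\end{proof}

\subsection{H\"older Boundary Data}

We improve the exponent in Theorem~\ref{thm:bmo}(c) by a blow-up argument in the manner of Simon \cite{Si}. In the next proof, constants may depend on $u$ and $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\step1{Some exponent.}
At a boundary point consider the boxes $D_\tau$ of \eqref{eq:box}. They have connected boundary and uniform Lipschitz character. The oscillation of $\nabla u$ on $\overline{D_\tau}$ tends to zero with $\tau$. So for small $\tau$, the restriction of $u$ is the solution given by Theorem~\ref{thm:bmo} for its own data on $\partial D_\tau$. By part (c) and compactness, there is $\alpha'\in(0,\alpha]$ such that $|\nabla u(x)-\g(\hat x)|\le Cd(x)^{\alpha'}$ in $\Omega$.

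\step2{The exponent $\alpha$.}
For $\kappa>0$ the number
\[
K_\kappa=\sup_{x\in\Omega}\frac{|\nabla u(x)-\g(\hat x)|}{d(x)^\alpha+\kappa\,d(x)^{\alpha'}}
\]
is finite. Suppose that $K_\kappa\to\infty$ as $\kappa\to0$. Choose $x_\kappa$ where the quotient is at least $K_\kappa/2$. Put $d_\kappa=d(x_\kappa)$, $p_\kappa=\g(\hat x_\kappa)$ and $\lambda_\kappa=|\nabla u(x_\kappa)-p_\kappa|$. Then $d_\kappa\to0$, and hence $\lambda_\kappa\to0$. The functions
\[
v_\kappa(y)=\frac{u(\hat x_\kappa+d_\kappa y)-u(\hat x_\kappa)-d_\kappa p_\kappa\cdot y}{d_\kappa\lambda_\kappa}
\]
satisfy $|\nabla v_\kappa(y)|\le2\max\{t^\alpha,t^{\alpha'}\}+C|y|^\alpha/K_\kappa$, where $t$ is the distance from $y$ to the rescaled boundary. They solve
\[
\dv^2\big(A(p_\kappa+\lambda_\kappa\nabla v_\kappa)D^2v_\kappa\big)=\lambda_\kappa\dv b(p_\kappa+\lambda_\kappa\nabla v_\kappa,D^2v_\kappa).
\]
Along a subsequence, $p_\kappa\to p$ and the rescaled domains converge to a half-plane. By Lemma~\ref{lem:int}, we may assume that $v_\kappa\to v$ smoothly on its compact subsets. The limit satisfies $(a(p):D^2)^2v=0$ and $|\nabla v|\le2\max\{t^\alpha,t^{\alpha'}\}$, and $|\nabla v|=1$ at some point. After a linear change of variables and subtraction of a constant, $v$ is biharmonic in $\{y_2>0\}$, and $v$ and $\nabla v$ vanish on the boundary.

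Let $\tilde v$ be a mollification of $v$ in $y_1$. All $y_1$-derivatives of $\tilde v$ and $\nabla\tilde v$ are bounded near the boundary. So is $\partial_2^2\tilde v$, because $\partial_2^2(\partial_2^2\tilde v+2\partial_1^2\tilde v)=-\partial_1^4\tilde v$. Thus the usual boundary estimate on half-discs $B_R^+$ applies, and for $R\ge1$
\[
\sup_{B_R^+}|D^2\tilde v|\le CR^{-2}\sup_{B_{2R}^+}|\tilde v|\le CR^{\alpha-1}.
\]
Letting $R\to\infty$ gives $\tilde v=0$. Hence $v=0$, a contradiction.

So $K_\kappa$ stays bounded, and $|\nabla u(x)-\g(\hat x)|\le Cd(x)^\alpha$. Lemma~\ref{lem:int} gives $|D^2u|\le Cd^{\alpha-1}$. Together these bounds imply $u\in C^{1+\alpha}(\overline\Omega)$.

\step3{Smooth data.}
Now $|D^2u|\le C_\alpha d^{\alpha-1}$ for every $\alpha<1$, so $u\in W^{2,q}(\Omega)$ for all $q<\infty$. The iteration at the start of the proof of Lemma~\ref{lem:int}, with Schauder estimates up to the boundary, gives $u\in C^\infty(\overline\Omega)$.
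\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We have $|\bar\g|\le\|\g\|_{L^\infty}$ and $\|g\|_*\le C(\|\g\|_{L^\infty}+\osc g_0)$. If $\partial\Omega$ is connected, then $\osc g_0\le C\|\g\|_{L^\infty}$. Apply Theorem~\ref{thm:bmo} with $L=1$, and take $\varepsilon_1=\varepsilon_0/2$ and $\delta_1$ small. The regularity assertions follow from Theorems~\ref{thm:bmo}(c) and \ref{thm:reg}.
\end{proof}

\subsection{Disconnected Boundary Case}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Suppose that $u\in C^1(\overline\Omega)$ is a solution. By Theorem~\ref{thm:reg}, $\Sigma=\Gamma(u)$ is smooth up to its boundary. Let $N$ be its upward normal, $\eta$ its exterior conormal and $\II^\circ$ its tracefree second fundamental form. Write $\mathbf x$ for points of $\R^3$. Equation \eqref{eq:will} reads $\Delta_\Sigma H+|\II^\circ|^2H=0$.

\step1{A second-order equation.}
For $q$ in the span of $q_1=\mathbf x_3$ and $q_2=|\mathbf x|^2+R^2$, put $f_q=Hq+2\partial_Nq$. These functions are components of the conformal Gauss map \cite{Br}. The Hessian of $q$ in $\R^3$ is a multiple of the identity, and $\dv_\Sigma\II^\circ=\frac12\nabla_\Sigma H$ by the Codazzi equations. Hence
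\[
\nabla_\Sigma f_q=q\nabla_\Sigma H-2\II^\circ\nabla_\Sigma q,\qquad \Delta_\Sigma f_q=q\Delta_\Sigma H-2|\II^\circ|^2\partial_Nq=-|\II^\circ|^2f_q .
\]

\step2{The boundary is umbilic.}
Along each boundary circle, $\Sigma$ is tangent to the sphere $|\mathbf x|=R$. There $N=-H_0\mathbf x/2$, where $H_0=\pm2/R$ is the mean curvature of the sphere with respect to $N$. So the circle is a curvature line of $\Sigma$ with principal curvature $H_0/2$. With $m=H-H_0$ we get $\II^\circ\eta=\frac m2\eta$, and therefore
\begin{equation}\label{eq:cauchy}
f_q=mq,\qquad \partial_\eta f_q=q\,\partial_\eta H-m\,\partial_\eta q\qquad\text{on }\partial\Sigma .
\end{equation}
On $\partial\Sigma$ we have $q_2=2R^2$ and $\partial_\eta q_2=0$. Green's formula gives
\[
0=\int_{\partial\Sigma}\big(f_{q_1}\partial_\eta f_{q_2}-f_{q_2}\partial_\eta f_{q_1}\big)=2R^2\int_{\partial\Sigma}m^2\eta_3 .
\]
By the choice of the data, $\eta_3<0$ on both circles. Hence $m=0$.

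\step3{Unique continuation.}
Let $q=q_2-2R^2(R^2-4)^{-1/2}q_1$. This function vanishes on the outer circle and is positive on the inner one. By \eqref{eq:cauchy}, $f_q$ has zero Cauchy data on the outer circle. Unique continuation for $\Delta_\Sigma+|\II^\circ|^2$ gives $f_q\equiv0$. Then \eqref{eq:cauchy} shows that $\partial_\eta H=0$ on the inner circle. So $f_{q_1}$ has zero Cauchy data there, and it vanishes identically as well. This means that
\[
Hu=-2N_3<0\qquad\text{in }\Omega .
\]
But $u$ is positive on the outer circle and negative on the inner one, so it has a zero in $\Omega$. This is a contradiction.
\end{proof}

\end{document}
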